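\documentclass[preprint,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dil}{\vec{\chi}_\ell}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{List coloring graphs and their orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The list dichromatic number of a digraph is the least $k$ such that, from any lists of size $k$, its vertices can be colored with no monochromatic directed cycle. Proving the list version of a conjecture of Erd\H{o}s and Neumann-Lara, Harutyunyan, Picasarri-Arrieta and Puig i Surroca showed that if all orientations of a graph have list dichromatic number at most $k$, then its list chromatic number is at most exponential in $k$. They left the true order of growth open. We show that it is $k^{2+o(1)}$: the list chromatic number is $O(k^2\ln^{15}k)$, while some complete bipartite graphs reach $k(k+1)$. The main tool is a theorem on splitting the lists of a graph of bounded degree. We then obtain the same bound in terms of the list vertex arboricity, which answers a question of Cho et al.\ on the existence of a polynomial bound. We finally give a polynomial bound on the list chromatic number in terms of the improper choice number.
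\end{abstract}

\end{frontmatter}

\section{Introduction} \label{section:introduction}

All graphs in this paper are finite and simple. A \emph{$k$-list-assignment} $L$ gives each vertex $v$ a finite set $L(v)$ of at least $k$ positive integers, called colors. An \emph{$L$-coloring} chooses for each vertex a color from its list, and it is \emph{proper} if no edge is monochromatic. The \emph{list chromatic number} $\chi_\ell(G)$, which goes back to Vizing and to Erd\H{o}s, Rubin and Taylor~\cite{ERT79}, is the least $k$ such that every $k$-list-assignment to $G$ admits a proper coloring. For a digraph $D$, we ask instead that every color class be \emph{acyclic}, that is, induce no directed cycle. The least $k$ for which this is always possible is the \emph{list dichromatic number} $\dil(D)$. For a graph $G$, we write $\dil(G)$ for the maximum of $\dil(D)$ over all orientations $D$ of $G$. Independent sets are acyclic, so $\dil(G)\le\chi_\ell(G)$.

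Erd\H{o}s and Neumann-Lara~\cite{Erd79} conjectured that a graph of large chromatic number has an orientation that cannot be partitioned into few acyclic sets. Mohar and Wu~\cite{MW16} proved the fractional version of this statement. For lists, Bensmail, Harutyunyan and Le~\cite{BHL18} showed that $\dil(K_{n,n})=\Theta(\ln n)$. Harutyunyan, Picasarri-Arrieta and Puig i Surroca~\cite{HPP26} then proved the list version of the conjecture, in the form
$$\dil(G)\ge\left(\tfrac13-o(1)\right)\log_2\chi_\ell(G).$$
They left open the problem of finding the best bound, and mentioned that it might be as large as $\Omega(\chi_\ell(G)/\ln\chi_\ell(G))$. A similar exponential gap appears for other relaxations of proper list coloring. Kang~\cite{Kan13} asked for the best bound when the color classes have bounded maximum degree. Cho et al.~\cite{CCJ20} asked whether there is a polynomial bound when the color classes are forests. In both cases the known bounds on $\chi_\ell$ are exponential~\cite{DPS19,Kan13}.

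Here we solve the problem of~\cite{HPP26} up to a polylogarithmic factor. We prove that every graph $G$ with a cycle satisfies
$$\dil(G)=\Omega\left(\frac{\sqrt{\chi_\ell(G)}}{(\ln\chi_\ell(G))^{15/2}}\right),$$
and we observe that, by an example from~\cite{CCJ20}, the square root cannot be replaced by a larger power. The same method gives polynomial bounds in the two other problems. The earlier bounds all pass through the minimum degree, as in Alon's theorem~\cite{Alo00}. This necessarily loses an exponential, since $\chi_\ell(K_{n,n})=\Theta(\ln n)$. We use the hypothesis on $G$ in two other ways: to arrange its vertices in layers of bounded degree, and to color each layer many times from disjoint sublists.

\medskip

The rest of the paper is arranged as follows. In Section~\ref{section:orientations}, we state the main theorem and reduce it, by means of random orientations, to a statement about undirected graphs. Section~\ref{section:splitting} contains our main tool, which splits lists into many parts consistently along the edges. We use it in Section~\ref{section:general} to prove the undirected statement. Degenerate and improper colorings are treated in Section~\ref{section:improper}, and the remaining gaps are discussed in Section~\ref{section:conclusion}. For Chernoff's bound and the other standard probabilistic tools, see~\cite{AS04}. We write $x_+=\max\{x,0\}$. All implicit constants are absolute, and we have not tried to optimize the powers of logarithms.

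\section{Orientations} \label{section:orientations}

Our main result is the following.

\begin{theorem} \label{theorem:main}
There is an absolute constant $C$ such that, for every integer $k\ge2$, every graph $G$ with $\dil(G)\le k$ satisfies
$$\chi_\ell(G)\le Ck^2\ln^{15}k.$$
\end{theorem}

\subsection{Lower bound}

The \emph{list vertex arboricity} of $G$ is the least $k$ such that every $k$-list-assignment admits a coloring whose classes induce forests. A forest is acyclic in every orientation, so this parameter is at least $\dil(G)$. We recall the following result from~\cite{CCJ20}; its short proof is included in that of Proposition~\ref{proposition:example}.

\begin{theorem}[Cho et al.] \label{theorem:cho}
Let $k\ge2$, $m=k(k+1)-1$ and $n\ge m^m$. Then $K_{m,n}$ has list vertex arboricity at most $k$ and list chromatic number $k(k+1)$.
\end{theorem}

Together, the two theorems determine the exponent for both parameters.

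\begin{corollary} \label{corollary:exponent}
The largest list chromatic number of a graph $G$ with $\dil(G)\le k$ is $k^{2+o(1)}$. The same holds for graphs of list vertex arboricity at most $k$.
\end{corollary}

\subsection{Upper bound}

A graph is \emph{$t$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $t$. We say that $G$ is \emph{$k$-list-colorable with degeneracy $t$} if every $k$-list-assignment admits a coloring whose classes induce $t$-degenerate graphs. For $S\subseteq V(G)$, let $N_d(S)$ be the set of vertices of $G$ with at least $d$ neighbors in $S$. We derive Theorem~\ref{theorem:main} from the next statement, which is proved in Section~\ref{section:general}.

\begin{theorem} \label{theorem:general}
Let $k,t,R\ge1$ and $d\ge4$ be integers, and set $\Delta=32dR^3$ and $s=t+\ln\Delta$. Let $G$ be a graph such that:
\begin{enumerate}[(i)]
\item $|N_d(S)|\le R|S|$ for every $S\subseteq V(G)$;
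\item every induced subgraph of $G$ with maximum degree at most $\Delta$ is $k$-list-colorable with degeneracy $t$.
\end{enumerate}
Then $\chi_\ell(G)\le 4d+O\big((ks+\ln^2\Delta)\ln^{13}s\big)$.
\end{theorem}

To verify the two conditions, we need the following classical results (see~\cite{MT84} and~\cite{AS04}).

\begin{lemma}[Manber and Tompa] \label{lemma:MT}
A graph $F$ has at most $\prod_{v\in V(F)}(\deg(v)+1)$ acyclic orientations.
\end{lemma}

\begin{lemma}[Lov\'asz Local Lemma] \label{lemma:LLL}
Consider finitely many events $B_i$, where $B_i$ is mutually independent of the events $B_j$ with $j\notin\Gamma_i\cup\{i\}$. If there are numbers $x_i\in[0,1)$ with $\PP[B_i]\le x_i\prod_{j\in\Gamma_i}(1-x_j)$ for all $i$, then with positive probability no $B_i$ occurs. The same conclusion holds if $\PP[B_i]\le\rho$ and $|\Gamma_i|\le N$ for all $i$, where $N\ge1$ and $4\rho N\le1$.
\end{lemma}

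We start with Condition~(i). The lists are chosen at random in two stages, following Alon~\cite{Alo00} (see also~\cite{HPP26,Kan13}). Forcing repeated colors and then applying Lemma~\ref{lemma:MT} to a random orientation is the method used for $K_{n,n}$ in~\cite{BHL18}. Throughout, $P_1,\dots,P_k$ are disjoint sets of $k$ colors each, and a \emph{transversal} is a list consisting of one color from each $P_i$.

\begin{lemma} \label{lemma:rich}
Let $k,t\ge1$, $d=4k^2t$ and $S\subseteq V(G)$. One can give each vertex of $S$ one of the lists $P_1,\dots,P_k$, and choose a set $A$ containing at least half of the vertices of $N_d(S)\setminus S$ and no others, so that the following holds. For every coloring $\beta$ of $S$ from these lists, every $a\in A$ and every $i$, some color $c_i(a,\beta)\in P_i$ appears on at least $t+1$ neighbors of $a$ in $S$.
\end{lemma}

\begin{proof}
Choose the lists uniformly and independently. For $a\in N_d(S)$, the number of neighbors of $a$ with list $P_i$ is binomial with mean at least $4kt$. By Chernoff's bound, it is at most $kt$ with probability at most $e^{-9k/8}$. Since $ke^{-9k/8}<1/2$, there is an outcome in which at least half of the vertices of $N_d(S)\setminus S$ have more than $kt$ neighbors with list $P_i$ for every $i$. Let $A$ be the set of these vertices, and apply the pigeonhole principle.
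\end{proof}

\begin{lemma} \label{lemma:expansion}
If $\dil(G)\le k$, then $|N_{4k^2}(S)|\le(4k)^{k+3}|S|$ for every $S\subseteq V(G)$.
\end{lemma}

\begin{proof}
Suppose that $S$ is a counterexample, and set $x=(4k)^{k+2}$. Apply Lemma~\ref{lemma:rich} with $t=1$. Then $|A|\ge x|S|$, and we discard vertices of $A$ until equality holds. Give each $a\in A$ a random transversal and orient each edge of $G$ at random, all choices being uniform and independent. The other vertices receive arbitrary lists of size $k$.

Fix a coloring $\beta$ of $S$. For each $a\in A$ and each $i$, fix a pair $e_{a,i}$ of neighbors of $a$ in $S$ that have color $c_i(a,\beta)$. Let $F_\beta$ be the graph on $S$ whose edges are these pairs. Its average degree is at most $2kx$. By Lemma~\ref{lemma:MT} and the AM--GM inequality, it has at most $(2kx+1)^{|S|}$ acyclic orientations. Fix one of them, say $O$.

Call $a$ \emph{fatal} for $(\beta,O)$ if its list is $\{c_1(a,\beta),\dots,c_k(a,\beta)\}$ and, for every $i$, the orientation of $G$ contains the path $u'\to a\to u$, where $u\to u'$ is the orientation of $e_{a,i}$ in $O$. The pairs $e_{a,1},\dots,e_{a,k}$ are disjoint, so this has probability $(4k)^{-k}$, independently for distinct $a$. Hence the probability that some $(\beta,O)$ has no fatal vertex is at most
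$$\left(k(2kx+1)e^{-16k^2}\right)^{|S|}\le\left((4k)^{k+4}e^{-16k^2}\right)^{|S|}<1.$$
Fix lists and an orientation for which every $(\beta,O)$ has a fatal vertex.

Since $\dil(G)\le k$, there is a coloring from these lists with acyclic classes. Order $V(G)$ so that all monochromatic arcs go forward. Let $\beta$ be the restriction of the coloring to $S$, let $O$ orient $F_\beta$ forward, and let $a$ be fatal for $(\beta,O)$. Then $a$ has color $c_i(a,\beta)$ for some $i$. The corresponding path $u'\to a\to u$ is monochromatic, although $u$ precedes $u'$. This is a contradiction.
\end{proof}

The next lemma gives Condition~(ii).

\begin{lemma} \label{lemma:orientation}
Every graph $H$ with maximum degree at most $\Delta$, where $\Delta\ge2$, has an orientation in which every acyclic set induces a $t$-degenerate graph, where $t=\lceil14\log_2\Delta\rceil$.
\end{lemma}

\begin{proof}
Orient $H$ at random. For each set $X$ such that $H[X]$ is connected and has minimum degree greater than $t$, let $B_X$ be the event that $X$ is acyclic. It suffices to avoid all these events. By Lemma~\ref{lemma:MT},
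$$\PP[B_X]\le\left((\Delta+1)2^{-t/2}\right)^{|X|}\le(6\Delta^2)^{-|X|}.$$
Set $x_X=(3\Delta^2)^{-|X|}$. Each vertex $v$ lies in at most $\Delta^{2j}$ connected sets of size $j$, so $\sum_{Y\ni v}x_Y\le1/2$. Therefore $x_X\prod_{Y\cap X\neq\emptyset}(1-x_Y)\ge(6\Delta^2)^{-|X|}$, and the Local Lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Take $d=4k^2$, $R=(4k)^{k+3}$, $\Delta=32dR^3$ and $t=\lceil14\log_2\Delta\rceil$. Condition~(i) of Theorem~\ref{theorem:general} is Lemma~\ref{lemma:expansion}. Condition~(ii) follows from Lemma~\ref{lemma:orientation}, since every orientation of a subgraph of $G$ has list dichromatic number at most $k$. Both $\ln\Delta$ and $s$ are $O(k\ln k)$, which gives the bound.
\end{proof}

\section{Splitting lists} \label{section:splitting}

An \emph{$m$-splitting} of a list-assignment $L$ to a graph $H$ consists of disjoint subsets $L_1(v),\dots,L_m(v)$ of each list $L(v)$, such that $L_i(u)\cap L_j(v)=\emptyset$ whenever $uv\in E(H)$ and $i\ne j$. The usual way to obtain one is to partition the set of all colors at random (see \textit{e.g.}~\cite{Alo92}). This requires lists whose size grows with the logarithm of the order of $H$. We need a bound that depends on the degree only.

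\begin{theorem} \label{theorem:splitting}
There is an absolute constant $C_0$ with the following property. Let $m\ge2$ be a power of two and let $0<\eta\le1$. Let $H$ have maximum degree at most $\Delta$, and let all lists $L(v)$ have size $K$, where
$$C_0\left(\frac{\log_2m}{\eta}\right)^{12}(\ln^2\Delta+m)\le K\le\Delta.$$
Then $L$ has an $m$-splitting such that $\sum_{i=1}^m\big(K/m-|L_i(v)|\big)_+\le\eta K$ for every vertex $v$.
\end{theorem}

The exponent $2$ in $\ln^2\Delta$ cannot be lowered, because Yu and Yu~\cite{YY26} constructed bipartite graphs with list chromatic number $(\ln\Delta)^{2-o(1)}$. Theorem~\ref{theorem:splitting} follows by repeating a halving step.

\begin{lemma} \label{lemma:halving}
There is an absolute constant $C_0$ with the following property. Let $0<\eta\le1$, let $H$ have maximum degree at most $\Delta$, and let all lists have size $K$, where $C_0\eta^{-12}(\ln^2\Delta+m)\le K\le\Delta$. Suppose that each list is partitioned into at most $m$ nonempty blocks. Then there is a $2$-splitting $(L_+,L_-)$ such that, for every vertex $v$,
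$$\sum_{B}\ \sum_{\sigma\in\{+,-\}}\left(\frac{|B|}2-|B\cap L_\sigma(v)|\right)_+\le\eta K,$$
where $B$ ranges over the blocks of $L(v)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theorem:splitting}]
Start with the trivial $1$-splitting. Given a $2^j$-splitting with $2^j<m$, take as blocks of $L(v)$ the parts $L_i(v)$ and the set of unused colors, omitting empty sets. Apply Lemma~\ref{lemma:halving} with $\eta/\log_2m$ in place of $\eta$. The sets $L_i(v)\cap L_\sigma(v)$ form a $2^{j+1}$-splitting, and
$$\left(\frac K{2^{j+1}}-|L_i(v)\cap L_\sigma(v)|\right)_+\le\frac12\left(\frac K{2^j}-|L_i(v)|\right)_++\left(\frac{|L_i(v)|}2-|L_i(v)\cap L_\sigma(v)|\right)_+.$$
So each of the $\log_2m$ steps increases the total deficit at $v$ by at most $\eta K/\log_2m$.
\end{proof}

To prove Lemma~\ref{lemma:halving}, we attach a real number $x_{v,c}$ to each color $c\in L(v)$ and split according to its sign. We want the numbers in each block to look like a normal sample, and $x_{u,c}$ to be close to $x_{v,c}$ along the edges. We measure the failure of these two properties at each vertex and minimize the largest failure. If the minimum were large, then adding a slowly varying perturbation to each color and contracting towards zero would decrease it. Averaging second variations over a family of perturbations is a standard device for harmonic maps into spheres~\cite{Leu82}, and our dimension count resembles rank reduction in semidefinite programming~\cite{Pat98}. No result from these areas is needed.

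\subsection{Distance to the normal law}

Let $\Phi$ be the standard normal distribution function, and let $\varphi_\delta$ be the density of the centered normal law with variance $\delta^2$. Fix $0<\theta\le1$ and set $\delta=\theta^2$. For $1\le n\le K$ and $x\in\RR^n$, define
$$F_x(\tau)=\frac1n\sum_{c=1}^n\Phi\left(\frac{x_c-\tau}\delta\right)-\Phi\left(\frac{-\tau}{\sqrt{1+\delta^2}}\right),\qquad U(x)=\frac nK\int_\RR F_x(\tau)^2\,d\tau.$$
This is a smoothed Cram\'er distance. The function $F_x$ and its derivatives have Gaussian tails, locally uniformly in $x$. Hence $U$ is smooth, and we may differentiate under the integral and integrate by parts. Also $|F_x|\le1$ and $F_{-x}(-\tau)=-F_x(\tau)$, so $U$ is even. Set $M=\sqrt{6\ln K}$.

\begin{lemma} \label{lemma:U}
The function $U$ has the following properties.
\begin{enumerate}[(a)]
\item $|\partial_cU|\le2/K$, and every eigenvalue of the Hessian of $U$ is at least $-2/(\delta K)$.
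\item $U\le\sum_cx_c\partial_cU-\sum_c\partial_c^2U+1/(\delta K)$.
\item Truncating all coordinates of $x$ to the interval $[-M,M]$ does not increase $U$.
\item If $\alpha$ is the proportion of coordinates with $x_c>\theta$, then $\frac nK\big(\frac12-\alpha-3\theta\big)_+^2\le U(x)/\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\partial_cU=\frac2K\int F_x(\tau)\varphi_\delta(x_c-\tau)\,d\tau$, which gives the first bound. The Hessian is the sum of the Gram matrix with entries $\frac2{nK}\int\varphi_\delta(x_c-\tau)\varphi_\delta(x_{c'}-\tau)\,d\tau$ and the diagonal matrix with entries $\frac2K\int F_x(\tau)\varphi_\delta'(x_c-\tau)\,d\tau$. The first matrix is positive semidefinite, and $\int|\varphi_\delta'|\le1/\delta$.

(b) Let $\mathcal A=\sum_c(\partial_c^2-x_c\partial_c)$ be the Ornstein--Uhlenbeck operator, and let $\mathcal B=(1+\delta^2)\partial_\tau^2+\tau\partial_\tau$. Direct differentiation shows that $\mathcal A$ and $\mathcal B$ agree on $\Phi((x_c-\tau)/\delta)$, and that both vanish on $\Phi(-\tau/\sqrt{1+\delta^2})$. So $\mathcal AF_x=\mathcal BF_x$, and
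$$\mathcal AU=\frac2K\int\varphi_\delta^2+\frac{2n}K\int F_x\,\mathcal BF_x=\frac1{\sqrt\pi\,\delta K}-\frac{2n(1+\delta^2)}K\int(\partial_\tau F_x)^2-U\le\frac1{\delta K}-U.$$

(c) Keep only the term of index $c$ in the sum defining $F_x$. For $x_c\ge M$, this gives
$$\frac K2\,\partial_cU\ge\frac1{2n}-\Phi\left(\frac{-x_c}{\sqrt{1+2\delta^2}}\right)\ge\frac1{2K}-\frac12e^{-x_c^2/6}\ge0.$$
Since $U$ is even, $\partial_cU\le0$ for $x_c\le-M$. Now truncate the coordinates one at a time.

(d) Let $2\theta\le\tau\le3\theta$. The first term of $F_x(\tau)$ is at most $\alpha+\Phi(-1/\theta)\le\alpha+\theta$, and $\Phi(-\tau/\sqrt{1+\delta^2})\ge\frac12-\frac32\theta$. Hence $-F_x(\tau)\ge\frac12-\alpha-3\theta$ on an interval of length $\theta$.
\end{proof}

\subsection{The halving step}

\begin{proof}[Proof of Lemma~\ref{lemma:halving}]
We may assume that $H$ is connected and, by taking $C_0$ large, that $\Delta\ge K\ge256$. Write $V=V(H)$, and set
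$$\theta=\eta/9,\qquad\eps=K^{-1/2},\qquad q=K^{1/4}\sqrt{\ln\Delta},\qquad\kappa=K^{-1/4}\sqrt{\ln\Delta}.$$
There is a real variable $x_{v,c}$ for each $v\in V$ and $c\in L(v)$, and a real variable $z_{vu}=-z_{uv}$ for each edge $uv$. The second kind of variable lets a vertex pass part of its cost to a neighbor. Let $U_v$ be the sum of $U\big((x_{v,c})_{c\in B}\big)$ over the blocks $B$ of $L(v)$.

To each vertex $v$ we associate linear forms $\ell_a$, indexed by the disjoint union $A_v$ of sets $A_{v,c}$ with $c\in\{0\}\cup L(v)$. Each index $a$ has an associated neighbor $u_a$ of $v$.
\begin{itemize}
\item The set $A_{v,0}$ has one index $a$ for each neighbor $u$, with $u_a=u$ and $\ell_a=z_{vu}$.
\item For $c\in L(v)$, the set $A_{v,c}$ has two indices $a$ for each neighbor $u$ with $c\in L(u)$. They have $u_a=u$ and $\ell_a=z_{vu}+\sigma_a(x_{v,c}-x_{u,c})$, one with $\sigma_a=1$ and one with $\sigma_a=-1$.
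\end{itemize}
Define
$$s_{v,c}=\frac1q\ln\Big(1+\sum_{a\in A_{v,c}}e^{q\ell_a}\Big),\qquad Y_v=s_{v,0}+\frac1K\sum_{c\in L(v)}s_{v,c},\qquad E_v=U_v+Y_v.$$
All these terms are nonnegative, and $s_{v,c}\ge\ell_a$ for $a\in A_{v,c}$.

Put $p_a=e^{q(\ell_a-s_{v,0})}$ for $a\in A_{v,0}$, and $p_a=\frac1Ke^{q(\ell_a-s_{v,c})}$ for $a\in A_{v,c}$ with $c\in L(v)$. Then
\begin{equation} \label{eq:mass}
\sum_{a\in A_v}p_a\le2,\qquad\sum_{a\in A_{v,c}}p_a\le\frac1K\quad(c\in L(v)).
\end{equation}
We write $f'[h]$ and $f''[h]$ for the first and second derivatives of a function $f$ in a direction $h$. We have
\begin{equation} \label{eq:softmax}
Y_v'[h]=\sum_{a\in A_v}p_a\ell_a(h),\qquad Y_v''[h]\le q\sum_{a\in A_v}p_a\ell_a(h)^2,\qquad Y_v\le\sum_{a\in A_v}p_a\ell_a+4\kappa.
\end{equation}
To see this, give the values $0$ and $\ell_a$, for $a\in A_{v,c}$, probabilities proportional to $1$ and $e^{q\ell_a}$. Then $s_{v,c}'[h]$ is a mean and $s_{v,c}''[h]$ is $q$ times a variance. Moreover, $s_{v,c}$ is the mean value plus $1/q$ times the entropy, and the entropy is at most $\ln(2\Delta+1)\le2\ln\Delta$.

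For an edge $uv$, let $P_{vu}$ be the sum of $p_a$ over all $a\in A_v$ with $u_a=u$. Thus $P_{vu}=\partial E_v/\partial z_{vu}>0$. For other pairs, let $P_{vu}=0$. Finally, let $\lambda$ be the infimum of $\max_vE_v$. Our aim is to show that $\lambda\le\theta^3$.

\begin{claim} \label{claim:minimum}
There is a point at which $E_v=\lambda$ for all $v$, all $|x_{v,c}|$ are at most $M$, and all $|z_{vu}|$ are at most $\lambda$.
\end{claim}

\begin{proof}
Truncating every $x_{v,c}$ to $[-M,M]$ increases no $U_v$, by Lemma~\ref{lemma:U}(c). It increases no $Y_v$ either, since $Y_v$ is nondecreasing in each $|x_{v,c}-x_{u,c}|$. Also $|z_{vu}|\le\max\{E_u,E_v\}$. By compactness, the infimum is attained at a point satisfying the two bounds. Choose such a point with as few vertices of value $\lambda$ as possible. If $E_v=\lambda>E_u$ for some edge $uv$, then slightly decreasing $z_{vu}$ makes both values smaller than $\lambda$ and changes no other value. This contradicts our choice or the definition of $\lambda$. As $H$ is connected, the claim follows.
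\end{proof}

From now on, everything is evaluated at this point. It minimizes $\max_vE_v$ over the whole space, so we may vary it in any direction.

\begin{claim} \label{claim:multipliers}
There are positive numbers $\mu_v$ with the following properties.
\begin{enumerate}[(a)]
\item $\mu_vP_{vu}=\mu_uP_{uv}$ for all $u,v$.
\item $\sum_v\mu_vE_v'[h]=0$ for every direction $h$.
\item If $E_v'[h]=0$ for all $v$, then $\sum_v\mu_vE_v''[h]\ge0$.
\end{enumerate}
\end{claim}

\begin{proof}
The linear map $h\mapsto(E_v'[h])_{v\in V}$ is not onto $\RR^V$, since otherwise we could decrease all $E_v$ at once. Its image contains the vector $P_{vu}\mathbf e_v-P_{uv}\mathbf e_u$ for each edge $uv$, where the $\mathbf e_v$ are the unit vectors. The edges of a spanning tree give $|V|-1$ independent such vectors. So the image is a hyperplane, and any normal vector $\mu$ satisfies (a) and (b). By (a) and connectivity, the entries of $\mu$ are nonzero and have the same sign. We normalize them to have sum $1$.

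Let $h$ be as in (c), and put $\gamma=\sum_v\mu_vE_v''[h]$. The vector $(\gamma-E_v''[h])_{v\in V}$ lies in the hyperplane, so it equals $(E_v'[\tilde h])_{v\in V}$ for some $\tilde h$. After a displacement by $\tau h+\tau^2\tilde h/2$, every $E_v$ equals $\lambda+\gamma\tau^2/2+O(\tau^3)$ as $\tau\to0$. Hence $\gamma\ge0$.
\end{proof}

Equip $\RR^V$ with the inner product $\langle f,g\rangle=\sum_v\mu_vf(v)g(v)$, and let $(\Lambda f)(v)=\sum_uP_{vu}(f(v)-f(u))$. By Claim~\ref{claim:multipliers}(a), the operator $\Lambda$ is self-adjoint and
$$\mathcal E(f):=\sum_{v,u}\mu_vP_{vu}(f(v)-f(u))^2=2\langle f,\Lambda f\rangle.$$
Let $W$ be the span of the eigenvectors of $\Lambda$ with eigenvalue at most $\eps$, and let $\psi_1,\dots,\psi_r$ be an orthonormal basis of $W$. The constant functions lie in $W$, so $r\ge1$. Put $w_v=\sum_i\psi_i(v)^2$. Then
\begin{equation} \label{eq:low}
\sum_v\mu_vw_v=r,\qquad\mathcal E(\psi_i)\le2\eps\quad(1\le i\le r).
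\end{equation}
We abbreviate $\partial/\partial x_{v,c}$ to $\partial_c$ when it is applied to $U_v$.

\begin{claim} \label{claim:second}
$\displaystyle-\sum_v\mu_vw_v\sum_{c\in L(v)}\partial_c^2U_v\le\Big(52\kappa+\frac2{\delta K}\Big)r$.
\end{claim}

\begin{proof}
Let $X$ be the space of families $g=(g_c)$ with one function $g_c\in W$ for each color $c$ in use, and with squared norm $\sum_c\|g_c\|^2$. We view $g$ as the direction that moves each $x_{v,c}$ at speed $g_c(v)$ and fixes $z$. Define $Jg\in\RR^V$ by $(Jg)(v)=E_v'[g]$, and consider the quadratic form
$$Q(g)=\sum_v\mu_vU_v''[g]+2q\sum_v\mu_v\sum_{c\in L(v)}\sum_{a\in A_{v,c}}p_a\big(g_c(v)-g_c(u_a)\big)^2+\frac{4q}\eps\|Jg\|^2.$$

Suppose that $Jg$ is orthogonal to $W$. Then there is $y\in W^\perp$ with $\Lambda y=-Jg$, and it satisfies $\mathcal E(y)\le2\|Jg\|^2/\eps$. Let $h$ move $x$ as $g$ does, and move each $z_{vu}$ at speed $y(v)-y(u)$. Then $E_v'[h]=(Jg+\Lambda y)(v)=0$ for all $v$. For $a\in A_v$, we have $\ell_a(h)^2\le2\ell_a(g)^2+2(y(v)-y(u_a))^2$. So Claim~\ref{claim:multipliers}(c) and~\eqref{eq:softmax} give
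$$0\le\sum_v\mu_vE_v''[h]\le\sum_v\mu_vU_v''[g]+2q\sum_v\mu_v\sum_{a\in A_v}p_a\ell_a(g)^2+2q\,\mathcal E(y)\le Q(g).$$
Thus $Q$ is nonnegative on a subspace of $X$ of codimension at most $r$, and so it has at most $r$ negative eigenvalues. By Lemma~\ref{lemma:U}(a), each of them is at least $-2/(\delta K)$. Therefore
\begin{equation} \label{eq:trace}
\operatorname{tr}Q\ge-\frac{2r}{\delta K}.
\end{equation}

We now compute the trace in the orthonormal basis $(g^{i,c})$ of $X$, where $g^{i,c}$ equals $\psi_i$ at the color $c$ and $0$ at all other colors. The first term of $Q$ contributes exactly $\sum_v\mu_vw_v\sum_c\partial_c^2U_v$. The second contributes at most $2q\sum_i\mathcal E(\psi_i)\le4q\eps r=4\kappa r$. For the third, $(Jg^{i,c})(v)$ vanishes unless $c\in L(v)$, in which case
\begin{align*}
(Jg^{i,c})(v)^2&=\Big(\psi_i(v)\,\partial_cU_v+\sum_{a\in A_{v,c}}p_a\sigma_a\big(\psi_i(v)-\psi_i(u_a)\big)\Big)^2\\
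&\le\frac8{K^2}\psi_i(v)^2+\frac2K\sum_{a\in A_{v,c}}p_a\big(\psi_i(v)-\psi_i(u_a)\big)^2
\end{align*}
by Lemma~\ref{lemma:U}(a), \eqref{eq:mass} and the Cauchy--Schwarz inequality. Summing, we get $\sum_{i,c}\|Jg^{i,c}\|^2\le(8+4\eps)r/K\le12r/K$. So the third term contributes at most $48qr/(\eps K)=48\kappa r$, and the claim follows from~\eqref{eq:trace}.
\end{proof}

\begin{claim} \label{claim:first}
$\displaystyle\sum_v\mu_vw_v\Big(Y_v+\sum_{c\in L(v)}x_{v,c}\,\partial_cU_v\Big)\le\Big(14\kappa+\frac\lambda2\Big)r$.
\end{claim}

\begin{proof}
Let $h$ move each $x_{v,c}$ at speed $w_vx_{v,c}$ and fix $z$. Then $U_v'[h]=w_v\sum_cx_{v,c}\partial_cU_v$. For $a\in A_{v,c}$ with $c\in L(v)$ and $u_a=u$, we have
$$\ell_a(h)=w_v(\ell_a-z_{vu})+\sigma_a(w_v-w_u)x_{u,c}\ge w_v(\ell_a-z_{vu})-M|w_v-w_u|.$$
The inequality between the two outer expressions also holds for $a\in A_{v,0}$. By Claim~\ref{claim:multipliers}(b), \eqref{eq:softmax} and~\eqref{eq:low}, the left-hand side of the claim is therefore at most
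$$4\kappa r+\sum_{v,u}\mu_vP_{vu}w_vz_{vu}+MZ,\qquad\text{where}\quad Z=\sum_{v,u}\mu_vP_{vu}|w_v-w_u|.$$
Since $\mu_vP_{vu}$ is symmetric and $z_{vu}$ is antisymmetric, the middle sum equals $\frac12\sum_{v,u}\mu_vP_{vu}(w_v-w_u)z_{vu}$, which is at most $\lambda Z/2$. By~\eqref{eq:mass}, we have $\sum_{v,u}\mu_vP_{vu}(\psi_i(v)+\psi_i(u))^2\le8$. The Cauchy--Schwarz inequality then gives
$$Z\le\sum_{i=1}^r\sqrt{8\,\mathcal E(\psi_i)}\le4r\sqrt\eps.$$
It remains to note that $2\sqrt\eps\le1/2$ as $K\ge256$, and that $4M\sqrt\eps\le10\kappa$ as $K\le\Delta$.
\end{proof}

Summing Lemma~\ref{lemma:U}(b) over the blocks of $L(v)$, we obtain
$$\lambda=E_v\le Y_v+\sum_{c\in L(v)}x_{v,c}\,\partial_cU_v-\sum_{c\in L(v)}\partial_c^2U_v+\frac m{\delta K}.$$
Multiply by $\mu_vw_v$, sum over $v$, and divide by $r$. Claims~\ref{claim:second} and~\ref{claim:first} give $\lambda\le\lambda/2+66\kappa+(m+2)/(\delta K)$. By the assumption on $K$, if $C_0$ is large enough then
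$$\lambda\le132\kappa+\frac{6m}{\delta K}\le132\,C_0^{-1/4}\eta^3+486\,C_0^{-1}\eta^{10}\le\theta^3.$$

We can now define the splitting. Let $L_+(v)$ consist of the colors $c\in L(v)$ with $x_{v,c}>\theta$ and $s_{v,c}\le\theta$, and let $L_-(v)$ consist of those with $x_{v,c}<-\theta$ and $s_{v,c}\le\theta$. For an edge $uv$ and a color $c\in L(u)\cap L(v)$, the $z$-variables cancel and we get $2|x_{v,c}-x_{u,c}|\le s_{v,c}+s_{u,c}$. Hence $L_+(v)\cap L_-(u)=\emptyset$, as required.

Fix $v$, and let $\alpha_B$ be the proportion of colors $c$ in the block $B$ with $x_{v,c}>\theta$. By Lemma~\ref{lemma:U}(d) and the Cauchy--Schwarz inequality,
$$\sum_B\frac{|B|}K\Big(\frac12-\alpha_B\Big)_+\le3\theta+\sqrt{U_v/\theta}\le4\theta.$$
Since $U$ is even, the same bound holds for the colors with $x_{v,c}<-\theta$. Since $Y_v\le\theta^3$, at most $\theta K$ colors of $L(v)$ have $s_{v,c}>\theta$. The total deficit at $v$ is thus at most $9\theta K=\eta K$.
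\end{proof}

\section{From degenerate to proper colorings} \label{section:general}

This section proves Theorem~\ref{theorem:general}. We treat graphs of bounded degree in Section~\ref{subsection:bounded}, and reduce the general case to them in Section~\ref{subsection:layers}.

\subsection{Graphs of bounded degree} \label{subsection:bounded}

\begin{theorem} \label{theorem:bounded}
Let $k,t\ge1$ and $\Delta\ge128$, and set $s=t+\ln\Delta$. If $H$ has maximum degree at most $\Delta$ and is $k$-list-colorable with degeneracy $t$, then
$$\chi_\ell(H)=O\big((ks+\ln^2\Delta)\ln^{13}s\big).$$
\end{theorem}

The proof gives each vertex many colors, in such a way that every color spans a $t$-degenerate graph, and then selects a proper coloring. The selection is close to the cooperative coloring problem for degenerate graphs~\cite{ABCHJ20}, where $O(t\ln(t\Delta))$ colors suffice. A product of $t$ and $\ln\Delta$ would be too large for us, so we color in several rounds.

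\begin{lemma} \label{lemma:rounds}
Let $H$ have maximum degree at most $\Delta$, where $\Delta\ge2$. Let $t\ge1$, $p=6t+\lceil8\ln\Delta\rceil$ and $b=768p$, and let $T$ be an integer with $T\ge 2$ and $2^{T-1}\ge Tbt$. Let $M_1,\dots,M_T$ be a $T$-splitting of a list-assignment $L$, with $|M_j(v)|=b$ for all $j$ and $v$. If each set $\{v:c\in M_j(v)\}$ induces a $t$-degenerate graph $H_{j,c}$, then $H$ has a proper $L$-coloring.
\end{lemma}

\begin{proof}
Orient each $H_{j,c}$ with out-degrees at most $t$. Let $N^+(v)$ be the union of the out-neighborhoods of $v$ in these digraphs, so that $|N^+(v)|\le Tbt$. In round $j$, for $1\le j<T$, each uncolored vertex $u$ picks a color $c\in M_j(u)$ uniformly and independently. It keeps $c$ unless one of its out-neighbors in $H_{j,c}$ also picks $c$. The resulting partial coloring is proper, since by the definition of a splitting different rounds cannot conflict.

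We show that each round has an outcome in which, for every $v$ with at least $p$ uncolored vertices in $N^+(v)$, at least half of these vertices get colored. For each such $v$, partition these vertices into sets $Z$ with $p\le|Z|<2p$. Let $B_{v,Z}$ be the event that more than half of $Z$ stays uncolored.

For $u\in Z$, let $X_u$ be the number of vertices $w\notin Z$ that pick a color $c$ for which $w$ is an out-neighbor of $u$ in $H_{j,c}$. We say that such a color $c$ is \emph{blocked} at $u$. The variable $X_u$ is a sum of independent indicators, and its mean is at most $bt/b=t$. Thus $\PP[X_u\ge p]\le(et/p)^p\le2^{-p}$.

Condition on picks outside $Z$ for which all $X_u$ are less than $p$, and reveal the picks in $Z$ one at a time. Call $u$ \emph{unlucky} if it picks a color that is blocked at $u$ or was picked earlier in $Z$. Whatever the earlier picks are, this has probability at most $3p/b=2^{-8}$. A vertex of $Z$ that stays uncolored is either unlucky, or is the first in $Z$ to pick a color that is later picked by an unlucky vertex. So $B_{v,Z}$ requires more than $|Z|/4$ unlucky vertices, which has conditional probability at most $2^{|Z|}2^{-2|Z|}\le2^{-p}$. Altogether, $\PP[B_{v,Z}]\le2p\,2^{-p}$.

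The event $B_{v,Z}$ is determined by the picks within distance $2$ of $v$. It is therefore mutually independent of all but at most $2\Delta^4\cdot\Delta/p$ of the other events. As $16\Delta^52^{-p}\le1$, the Local Lemma gives the desired outcome.

After $T-1$ such rounds, every $N^+(v)$ contains fewer than $p$ uncolored vertices. So the union of the graphs $H_{T,c}$, restricted to the uncolored vertices, is $(2p-2)$-degenerate. We color it greedily from the lists $M_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:bounded}]
Let $p$ and $b$ be as in Lemma~\ref{lemma:rounds}. Let $T\ge2$ be the least power of two with $2^{T-1}\ge Tbt$, and let $m$ be the least power of two with $m\ge2b$. Then $T=O(\ln s)$ and $m=O(s)$. Consider lists of size $K=\lceil C_1(ks+\ln^2\Delta)\ln^{13}s\rceil$, where $C_1$ is a large constant. If $K>\Delta$ we color greedily, so assume that $K\le\Delta$.

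Since $(T\log_2T)^{12}=O(\ln^{13}s)$, Theorem~\ref{theorem:splitting} applies with $T$ parts and $\eta=1/(2T)$. It gives a $T$-splitting $L_1,\dots,L_T$ in which every part has size at least $K'=\lceil K/(2T)\rceil$. Shrink all parts to this size. For large $C_1$, we have
$$K'\ge2mk\qquad\text{and}\qquad K'\ge C_0(4\log_2m)^{12}(\ln^2\Delta+m).$$
So we can apply Theorem~\ref{theorem:splitting} to each $L_j$ with $\eta=1/4$, and obtain an $m$-splitting $L_{j,1},\dots,L_{j,m}$. A part of size less than $k$ has deficit more than $K'/(2m)$. Hence, for all $j$ and $v$, at least $m/2\ge b$ of the sets $L_{j,i}(v)$ have size at least $k$.

For each pair $(j,i)$, color the vertices $v$ with $|L_{j,i}(v)|\ge k$ from these lists so that all color classes induce $t$-degenerate graphs. For a fixed $j$, each vertex $v$ receives at least $b$ distinct colors; let $M_j(v)$ consist of $b$ of them. Two vertices that receive the same color from different values of $i$ are nonadjacent. Therefore each $H_{j,c}$ is a disjoint union of $t$-degenerate graphs, and Lemma~\ref{lemma:rounds} completes the proof.
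\end{proof}

\subsection{Layers} \label{subsection:layers}

Conditions such as~(i) are known to force an edge whose ends both have small degree (compare~\cite{OOW19}). We need a global form of this fact.

\begin{lemma} \label{lemma:layers}
Let $d\ge4$, $R\ge1$ and $\Delta=32dR^3$, and suppose that $|N_d(S)|\le R|S|$ for every $S\subseteq V(G)$. Then there is a function $h:V(G)\to\mathbb Z$ such that every vertex $v$ has
\begin{enumerate}[(a)]
\item fewer than $d$ neighbors $u$ with $h(u)\ge h(v)+2$, and
\item fewer than $\Delta$ neighbors $u$ with $h(u)\ge h(v)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $S$, form $S'$ by keeping each vertex of $S$ independently with probability $2d/\Delta$. By Chebyshev's inequality, a vertex of $N_\Delta(S)$ lies in $N_d(S')$ with probability at least $1-2/d\ge1/2$. Taking expectations in $|N_d(S')|\le R|S'|$ yields
\begin{equation} \label{eq:high}
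|N_\Delta(S)|\le\frac{4dR}\Delta|S|=\frac{|S|}{8R^2}.
\end{equation}

Let $n=|V(G)|$. Start with $S_i=V(G)$ for $i\le0$ and $S_i=\emptyset$ for $i\ge1$. Repeatedly replace all sets $S_i$ with $i\ge1$, simultaneously, by
$$N_d(S_{i+1})\cup N_\Delta(S_{i-2}).$$
The operators $N_d$ and $N_\Delta$ are monotone. So each $S_i$ only grows, and $S_i\supseteq S_{i+1}$ holds throughout. The bounds $|S_i|\le n(2R)^{-i}$, for $i\in\mathbb Z$, also hold throughout, because by~\eqref{eq:high} the new set $S_i$ has size at most
$$Rn(2R)^{-i-1}+\frac{n(2R)^{-i+2}}{8R^2}=n(2R)^{-i}.$$
Hence $S_i$ remains empty for all large $i$, and the process stabilizes. Let $h(v)$ be the largest $i$ with $v\in S_i$ at the end. Then $h(v)\ge0$ and $v\notin S_{h(v)+1}=N_d(S_{h(v)+2})\cup N_\Delta(S_{h(v)-1})$, which gives (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:general}]
Take $h$ from Lemma~\ref{lemma:layers}, and let $V_i=h^{-1}(i)$. Let $H$ be the spanning subgraph of $G$ formed by the edges $uv$ with $|h(u)-h(v)|\le1$. By (b), it has maximum degree less than $\Delta$, and so does each $G[V_i]$. By Condition~(ii) and Theorem~\ref{theorem:bounded}, all graphs $G[V_i]$ have list chromatic number at most
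$$K_1=\lceil C_2(ks+\ln^2\Delta)\ln^{13}s\rceil,$$
where $C_2$ is a large constant. Consider lists of size $K=4(d+K_1)$. If $K>\Delta$, then by (b) we can color greedily in decreasing order of $h$.

Otherwise, apply Theorem~\ref{theorem:splitting} to $H$ with $m=2$ and $\eta=1/4$. Both parts of every list have size at least $K/4=d+K_1$. Vertices with $h$ even will use the first part, and vertices with $h$ odd the second. This rules out conflicts between consecutive layers. Now color the layers in decreasing order of $i$. When we reach $V_i$, delete from the list of each $v\in V_i$ the colors of its neighbors $u$ with $h(u)\ge i+2$. By (a), at least $K_1$ colors remain, so $G[V_i]$ can be properly colored. We obtain a proper coloring of $G$.
\end{proof}

\section{Degenerate and improper colorings} \label{section:improper}

A coloring is \emph{$t$-improper} if every color class induces a graph of maximum degree at most $t$. The \emph{$t$-improper choice number} of $G$ is the least $k$ such that every $k$-list-assignment admits a $t$-improper coloring. For fixed $t$, Kang~\cite{Kan13} proved that $\chi_\ell(G)$ is at most exponential in this number. Dvo\v{r}\'ak, Pek\'arek and Sereni~\cite{DPS19} gave an exponential bound whenever the color classes have bounded maximum average degree. Theorem~\ref{theorem:general} makes these bounds polynomial.

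\begin{theorem} \label{theorem:improper}
Let $k\ge2$ and $t\ge1$.
\begin{enumerate}[(a)]
\item If $G$ is $k$-list-colorable with degeneracy $t$, then $\chi_\ell(G)\le16k^2t+O\big(k(k+t)\ln^{15}(k+t)\big)$.
\item If $G$ has $t$-improper choice number at most $k$, then $\chi_\ell(G)=O\big(k(k+t)\ln^{15}(k+t)\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t'=t$ in case (a) and $t'=1$ in case (b). Set $d=4k^2t'$ and $R=t(4k)^{k+3}$. Condition~(ii) of Theorem~\ref{theorem:general} holds in both cases, and $\ln\Delta=O(k\ln(k+t))$. So it suffices to verify Condition~(i).

Suppose that $|N_d(S)|>R|S|$. Lemma~\ref{lemma:rich}, applied with $t'$, gives lists on $S$ and a set $A$ with $|A|\ge t(4k)^{k+2}|S|$. Give each $a\in A$ an independent uniform transversal. For a coloring $\beta$ of $S$, let $A_\beta$ be the set of vertices $a\in A$ whose list is $\{c_1(a,\beta),\dots,c_k(a,\beta)\}$. Its size is binomial with mean $k^{-k}|A|\ge16k^2t|S|$. By Chernoff's bound, $\PP\big[|A_\beta|\le t|S|\big]\le e^{-2k^2|S|}<k^{-|S|}$. We can thus fix the lists so that $|A_\beta|>t|S|$ for all $\beta$.

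Consider any coloring of $S\cup A$ from these lists, and let $\beta$ be its restriction to $S$. There are at least $(t'+1)|A_\beta|$ monochromatic edges between $A_\beta$ and $S$. In case (a), this exceeds $t(|A_\beta|+|S|)$, so some color class is not $t$-degenerate. In case (b), it exceeds $t|S|$, so some vertex of $S$ has more than $t$ neighbors of its own color. Both conclusions contradict the hypothesis.
\end{proof}

The complete graph on $k(t+1)$ vertices shows that (b) is tight up to the logarithmic factor when $t\ge k$. For (a), we adapt the example of~\cite{CCJ20}, which is the case $t=1$ below. It shows that (a) is always tight up to the logarithmic factor, and tight up to a constant factor when $\min\{k,t\}\ge\ln^{15}(k+t)$.

\begin{proposition} \label{proposition:example}
Let $k\ge2$, $t\ge1$, $m=k(kt+1)-1$ and $n\ge m^m$. Then $K_{m,n}$ is $k$-list-colorable with degeneracy $t$, and $\chi_\ell(K_{m,n})=k(kt+1)$.
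\end{proposition}

\begin{proof}
The equality $\chi_\ell(K_{m,n})=m+1$ is classical: give disjoint lists of size $m$ to the side $X$ of size $m$, and give all ways of choosing one color from each of them as lists to the other side.

Now consider any $k$-list-assignment. As long as some color lies in the lists of more than $kt$ uncolored vertices of $X$, give it to all of them and call it \emph{heavy}. There are at most $k-1$ heavy colors. The remaining vertices of $X$ have no heavy color in their lists, and each color lies in at most $kt$ of these lists. By Hall's Theorem, they can be colored using each color at most $t$ times. Finally, each vertex outside $X$ takes a color that is not heavy. Every color class then lies inside $X$ or meets $X$ in at most $t$ vertices, so it induces a $t$-degenerate graph.
\end{proof}

\section{Conclusion} \label{section:conclusion}

Corollary~\ref{corollary:exponent} determines the exponent in the list version of the Erd\H{o}s--Neumann-Lara problem, but a polylogarithmic gap remains. Cho et al.~\cite{CCJ20} also asked for the least \emph{integer} exponent in a polynomial bound for the list vertex arboricity. Our results show that it is $2$ or $3$, and that every real exponent greater than $2$ works. A positive answer to the following question would close both gaps.

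\begin{question}
Is there a constant $C$ such that $\chi_\ell(G)\le C\,\dil(G)^2$ for every graph $G$?
\end{question}

For $t$-improper colorings with $t$ fixed, Theorem~\ref{theorem:improper} bounds the exponent by $2$, but it does not decide Kang's question~\cite{Kan13} of whether a linear bound holds.

\end{document}
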